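# Exact quantum theory of soliton-polaritons in a one-dimensional Fermi gas coupled to light

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional Fermi gas coupled to guided light has been predicted to host soliton-polaritons, in which an atom is bound to a kink of the optical field. That prediction treats the light as classical and leaves open whether the kink survives quantum fluctuations. We show that the underlying low-energy theory, with spin-1/2 atoms and a dynamical quantum photon field, is solvable by a nested Bethe ansatz. The soliton-polariton is a stable, gapped spin-1/2 particle at every coupling, although the crystal has only algebraic order. Its energy follows from one scalar integral equation and always lies below the mean-field value. We obtain the leading quantum correction for a kink containing many photons, and a logarithmic suppression of the energy in the opposite limit. At one intermediate coupling the solution is elementary, and a soliton at rest removes exactly half a photon from the field.

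## Introduction

Atomic gases coupled to confined light can be optically nonlinear at the level of a few photons [1,2]. When the atoms are degenerate fermions, the Fermi surface itself supplies the nonlinearity. Fraser and Piazza [3] showed that a driven one-dimensional Fermi gas next to a waveguide crystallizes together with the light. The defects of this crystal are *soliton-polaritons*: optical kinks that each trap one atom.

Their result is a saddle point, in which the light does not fluctuate. They noted that the Goldstone mode of the crystal could absorb the defect, and they left quantum fluctuations for future work. This question matters most in the few-photon regime, where a saddle point has no small parameter.

In this work we solve their low-energy theory with the light fully quantized. We construct eigenstates for any number of atoms and photons. From them we obtain the energy, dispersion and photon content of the soliton-polariton at all couplings. The mean-field result is recovered, with no adjustable constant, as one limit of the solution.

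## Results

**System and phenomenology.** Photons with wavenumber near $2k_{\rm F}$ scatter atoms between the two Fermi points. For classical light this opens a gap $2\Delta_0$. The kink $\Delta_0\tanh(\Delta_0x/v)$, where $v$ is the Fermi velocity, then binds one atom and costs an energy $2\Delta_0/\pi$ [3]. These solutions come from the Su-Schrieffer-Heeger model and its continuum relatives [4–7].

Several approaches go beyond this picture. For photon-mediated Peierls transitions, atomic interactions have been treated exactly with the light kept at mean-field level [8]. For electron-phonon chains there are semiclassical corrections to the kink [9]. If the boson is instead eliminated in favor of an instantaneous interaction, one obtains Gross-Neveu models [10], which are integrable [11,12]. The chiral version has a gap without long-range order [13]. The crossover between slow and fast bosons has been studied by approximate renormalization-group methods [14].

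The closest exact results with a dynamical boson concern the quantum three-wave model [15–17], which is the spinless version of our problem. Its spectrum is gapless, and without spin there is no stable static kink even at mean-field level [3,6]. To our knowledge, the model with spin has not been solved before.

**Model.** We set $\hbar=1$ and measure atomic energies from the Fermi level. The low-energy action of Ref. [3], Eq. (3) there, corresponds to the Hamiltonian

$$
\hat H=\int dx\Big[-iv\sum_\sigma\big(\hat r_\sigma^\dagger\partial_x\hat r_\sigma-\hat l_\sigma^\dagger\partial_x\hat l_\sigma\big)+\delta\,\hat a^\dagger\hat a+g\sum_\sigma\big(\hat a\,\hat r^\dagger_\sigma\hat l_\sigma+{\rm h.c.}\big)\Big].\tag{1}
$$

Here $\hat r_\sigma$ and $\hat l_\sigma$ are right and left movers with spin $\sigma=\uparrow,\downarrow$, and $\hat a$ is the canonical photon field. The order parameter is $\Delta=g\hat a$. The coefficients of $\Delta^*\partial_\tau\Delta$ and $|\Delta|^2$ in the action are $1/g^2$ and $\delta/g^2$.

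For Fermi seas of depth $\Lambda$ there are two energy scales,

$$
\eta=\frac{g^2}{2v},\qquad \Delta_0=2\Lambda\,e^{-\pi\delta/2\eta}.\tag{2}
$$

The second is the solution of the mean-field gap equation, and we use it only to parametrize the detuning $\delta$. We take $\Lambda\to\infty$ at fixed $\eta$ and $\Delta_0$.

The classical kink lacks $\int dx\,(\Delta_0^2-|\Delta|^2)/g^2=\Delta_0/\eta$ photons relative to the uniform crystal. This ratio is the only dimensionless parameter.

**Exact eigenstates.** After a particle-hole transformation of the left movers, a photon converts into a spin singlet of one right mover and one left mover. An eigenstate is labelled by $N$ momenta $p_j$ with chiralities $s_j=\pm1$, and superposes all allowed photon numbers. Its rapidities and energy are

$$
u_j=vp_j-s_j\delta/2,\qquad E=\sum_j\,(s_ju_j+\delta/2).\tag{3}
$$

On a ring of length $L$ the rapidities obey (Supplementary Note 1)

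$$
e^{ip_jL}=\prod_{\alpha}\frac{u_j-\lambda_\alpha+i\eta/2}{u_j-\lambda_\alpha-i\eta/2},\qquad
\prod_{j}\frac{\lambda_\alpha-u_j+i\eta/2}{\lambda_\alpha-u_j-i\eta/2}=\prod_{\beta\ne\alpha}\frac{\lambda_\alpha-\lambda_\beta+i\eta}{\lambda_\alpha-\lambda_\beta-i\eta}.\tag{4}
$$

A state with $N_\downarrow$ spin rapidities $\lambda_\alpha$ has spin $S=N/2-N_\downarrow$. These equations have the Gaudin-Yang form [18], but with two seas of rapidities that can overlap. In the ground state the right movers fill $u<b$ and the left movers fill $u>-b$.

**Excitation spectrum.** Let $P_t(u)=t/[\pi(u^2+t^2)]$, and let $*$ denote convolution. For a function $f$ with $f-|u|$ bounded, define

$$
Q_tf=q_t+P_t*(f-|u|),\qquad q_t(u)=\frac2\pi\Big[u\arctan\frac ut+t\ln\frac{e\Delta_0}{2\sqrt{u^2+t^2}}\Big].\tag{5}
$$

In the thermodynamic limit the spectrum is determined by (Supplementary Note 2)

$$
\boxed{\,f(u)=\max\big\{|u|,\;|Q_\eta f(u)|\big\},\qquad E_{\rm s}(\lambda)=Q_{\eta/2}f(\lambda).\,}\tag{6}
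$$

The equation for $f$ has exactly one solution for every $\Delta_0,\eta>0$. Iteration from $f=|u|$ converges to it geometrically (Supplementary Note 3).

There are two kinds of elementary excitation, and their energies add. The first consists of spinless particles and holes, with energies $|\varepsilon_\pm(u)|$, where

$$
\varepsilon_\pm(u)=\pm u-Q_\eta f(u),\qquad\varepsilon_\pm(\pm b)=0 .\tag{7}
$$

They form the gapless Goldstone branch. The second is a hole among the spin rapidities. It has spin 1/2 and energy $E_{\rm s}(\lambda)$, and it is the quantum soliton-polariton.

**Quantum soliton-polaritons.** The energy $E_{\rm s}$ is smallest at $\lambda=0$, where the soliton is at rest. At all couplings the rest energy $M=E_{\rm s}(0)$ satisfies (Supplementary Note 3)

$$
0<M<\frac{2\Delta_0}{\pi}.\tag{8}
$$

Quantum fluctuations therefore always lower the energy of the soliton, but never close its gap. Three regimes can be evaluated in closed form.

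*Many photons.* For $\Delta_0\gg\eta$ we find (Supplementary Note 4)

$$
M=\frac{2\Delta_0}{\pi}-\frac{4G}{\pi^2}\,\eta+O\big(\eta^{4/3}\Delta_0^{-1/3}\big),\tag{9}
$$

where $G=0.9159\ldots$ is Catalan's constant. The full branch becomes

$$
E_{\rm s}(\Delta_0\cos\theta)=\Delta_0\Big[\Big(1-\frac{2\theta}{\pi}\Big)\cos\theta+\frac2\pi\sin\theta\Big]+O(\eta).\tag{10}
$$

This is Brazovskii's energy for a kink with a singly occupied level at $\Delta_0\cos\theta$ [6], used in Supplementary Note 5 of Ref. [3]. It identifies our excitation with the soliton-polariton, and $\lambda$ with the energy of the trapped atom. Since no saddle point entered Eq. (6), the agreement is also an independent check of the solution.

*Intermediate coupling.* At $\Delta_0=2\eta/e$ the two seas just touch and $f=|u|$. Then

$$
E_{\rm s}(\lambda)=\frac2\pi\lambda\arctan\frac{2\lambda}{\eta}+\frac\eta\pi\ln\frac{2\eta}{\sqrt{\eta^2+4\lambda^2}},\qquad M=\frac{\eta\ln2}{\pi}.\tag{11}
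$$

The rest energy is $e\ln2/4\approx0.47$ times the mean-field prediction.

*Few photons.* For $\Delta_0\ll\eta$ we find (Supplementary Note 5)

$$
M=\frac{\Delta_0}{\sqrt{2\pi\ln(\eta/\Delta_0)}}\,\big[1+o(1)\big].\tag{12}
$$

Mean-field theory thus overestimates the energy by an unbounded factor. A square-root prefactor of this kind is known for instantaneous interactions, for example in the Hubbard chain [19].

The solution also shows what protects the soliton. The map $\Delta\to-\Delta$ is part of the continuous phase symmetry of Eq. (1), so the sign of the dimerization is not a conserved label. What is conserved is the parity of the soliton number $N_{\rm s}$, since $(-1)^{N_{\rm s}}=(-1)^{2S}$. The Goldstone branch carries no spin and cannot absorb a soliton. This mechanism is known in the instantaneous limit [11,13], and here it holds at every coupling, with no pinning lattice.

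**Optical signatures.** The optical properties follow from the function $\xi$ defined by

$$
\xi(u)=1+\int_{-b}^{b}P_\eta(u-u')\,\xi(u')\,du'.\tag{13}
$$

The integral is oriented, and $b$ has the sign of $\Delta_0-2\eta/e$. For $b>0$ this is the Lieb-Liniger equation [20]. For $b<0$ it is Gaudin's equation for attractive fermions [18]. The same pair of equations appears in the one-dimensional BCS-BEC crossover [21].

The soliton momentum is (Supplementary Note 6)

$$
p_{\rm s}(\lambda)=-\frac2v\int_0^\lambda\mathcal N(\lambda')\,d\lambda',\qquad
\mathcal N(\lambda)=\frac12+\int_{-b}^bP_{\eta/2}(\lambda-u)\,\xi(u)\,du .\tag{14}
$$

Together with Eq. (6), this gives the exact dispersion.

A soliton at rest removes $-\partial M/\partial\delta=\mathcal N(0)$ photons from the field. This replaces the classical value $\Delta_0/\eta$. At the coupling of Eq. (11) the deficit is exactly one half.

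The Goldstone branch destroys long-range optical coherence. At zero temperature and large distance,

$$
\langle\hat a^\dagger(x)\hat a(0)\rangle\propto|x|^{-v_{\rm G}/v},\qquad v_{\rm G}=\frac{v}{2\xi(b)^2}>0,\tag{15}
$$

where $v_{\rm G}$ is the Goldstone velocity. The exponent is $1/2$ at the coupling of Eq. (11).

## Discussion

We have shown that soliton-polaritons are exact quasiparticles of the quantized theory (1). They persist when the crystal has only algebraic order and when the kink contains less than one photon. The solution also suggests a way to prepare them. A Zeeman term commutes with $\hat H$, so solitons enter the ground state once the Zeeman splitting exceeds $2M$.

Our results concern the low-energy theory as written in Ref. [3]. That theory keeps one photon branch near $+2k_{\rm F}$, as is appropriate for chiral coupling [22], and neglects photon dispersion and loss. A counterpropagating branch would leave the form of the static mean-field equations unchanged, but it would alter the quantum corrections. We do not claim integrability in that case. The absorption line shape requires matrix elements between Bethe states and remains open.

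## Methods

**Bethe ansatz approach.** We verify the eigenstates directly in the Schrödinger equation. A wave function at a contact discontinuity is assigned the mean of its two limits, as in Refs. [16,17].

The thermodynamic limit rests on the standard assumptions of the method [23], which we do not prove. Bethe states are taken to be complete, with real $u_j$ and with $\lambda_\alpha$ real or arranged in strings, and the roots are described by densities. Given Eq. (6), the existence and uniqueness of its solution and Eqs. (8)–(12) are derived with no further assumption. Equation (15) also uses the standard relation between finite-size energies and exponents in a Luttinger liquid [24].

**Data availability.** The work is analytical and generated no data.

## Supplementary Note 1

Here we construct the eigenstates. Set $\hat\psi_{+\sigma}=\hat r_\sigma$ and $\hat l_\sigma=\sum_\tau\epsilon_{\sigma\tau}\hat\psi^\dagger_{-\tau}$, with $\epsilon$ antisymmetric and $\epsilon_{\uparrow\downarrow}=1$. Up to a constant,

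$$
\hat H=\int dx\Big[-iv\sum_{s,\sigma}s\,\hat\psi^\dagger_{s\sigma}\partial_x\hat\psi_{s\sigma}+\delta\,\hat a^\dagger\hat a+g(\hat a\hat O^\dagger+\hat a^\dagger\hat O)\Big],\qquad
\hat O^\dagger=\sum_{\sigma,\tau}\epsilon_{\sigma\tau}\hat\psi^\dagger_{+\sigma}\hat\psi^\dagger_{-\tau}.\tag{S1}
$$

Let $|\epsilon\rangle=|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle$, and let $\Pi$ exchange two spins. Then $\langle\epsilon|\epsilon\rangle=2$ and $|\epsilon\rangle\langle\epsilon|=1-\Pi$.

To each arrangement $\mathcal P$ of the labels $1,\dots,N$ in $N$ slots, attach a vector $A_{\mathcal P}\in(\mathbb C^2)^{\otimes N}$. If $\mathcal P'$ differs from $\mathcal P$ by exchanging slots $j$ and $j+1$, we require

$$
A_{\mathcal P'}=-\frac{u\,\Pi_{j,j+1}+i\eta}{u+i\eta}\,A_{\mathcal P},\qquad u=u_{\mathcal P(j)}-u_{\mathcal P(j+1)} .\tag{S2}
$$

This is Yang's exchange operator. It satisfies the inversion and Yang-Baxter relations, so the requirements are consistent [18]. We impose Eq. (S2) also for equal chiralities, where it is a choice of basis. Wiegmann used the same device for the Anderson model [25].

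Define the contraction $C^j_{\mathcal P}=\langle\epsilon|_{j,j+1}A_{\mathcal P}/(u+i\eta)$. Equation (S2) gives

$$
A_{\mathcal P}+A_{\mathcal P'}=u\,|\epsilon\rangle_{j,j+1}C^j_{\mathcal P},\qquad C^j_{\mathcal P'}=-C^j_{\mathcal P}.\tag{S3}
$$

The photon-free part of the state is

$$
\sum_{\mathcal P,\{\sigma\}}\int_{x_1<\dots<x_N}d^Nx\;A_{\mathcal P}^{\sigma_1\dots\sigma_N}\prod_{j=1}^Ne^{ip_{\mathcal P(j)}x_j}\,\hat\psi^\dagger_{s_{\mathcal P(j)}\sigma_j}(x_j)\,|0\rangle .\tag{S4}
$$

For each $\mathcal P$, we add one term for every set of disjoint adjacent slot pairs with chiralities $(+,-)$. In each chosen pair we set $x_j=x_{j+1}$, replace the two fermion operators by $g\hat a^\dagger(x_j)$, and contract the amplitude.

A contraction commutes with exchanges and contractions on other slots. The Schrödinger equation therefore reduces to four local checks.

*(i) Separated particles.* For each photon, the mismatch between $\delta$ and the kinetic energy of its pair is $-u$, by Eq. (3). It contributes $-u\,gC^j_{\mathcal P}$. The term $g\hat a^\dagger\hat O$, acting on the uncontracted pair, contributes $\tfrac g2\langle\epsilon|(A_{\mathcal P}+A_{\mathcal P'})=u\,gC^j_{\mathcal P}$. The two cancel.

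*(ii) Opposite chiralities in contact.* Let $\mathcal P$ have the order $(+,-)$. The kinetic boundary terms and $g\hat a\hat O^\dagger$ produce a delta function with coefficient

$$
2iv\,(A_{\mathcal P}+\Pi A_{\mathcal P'})+g^2|\epsilon\rangle C^j_{\mathcal P}.
$$

By Eq. (S3),

$$
A_{\mathcal P}+\Pi A_{\mathcal P'}=(1-\Pi)A_{\mathcal P}-u|\epsilon\rangle C^j_{\mathcal P}=i\eta|\epsilon\rangle C^j_{\mathcal P}.
$$

The coefficient vanishes because $g^2=2v\eta$.

*(iii) Equal chiralities, or two photons, in contact.* The velocities are equal, so there is no boundary term.

*(iv) A fermion in contact with a photon.* The Hamiltonian has no such contact term, so the wave function must be continuous. Call the three labels and slots involved $1,2,3$, and write $u_{ij}=u_i-u_j$. For cyclic $(i,j,k)$ put $X_k=C^1_{ijk}$ and $X'_k=C^2_{kij}$.

Suppose labels 1 and 2 share a chirality. Either can be the free fermion, and both choices have the same plane-wave factor at contact. Up to a common factor, the amplitude is $X_1-X_2$ with the photon on the left and $X_1'-X_2'$ with it on the right. It suffices to show that $X'_k-X_k$ does not depend on $k$.

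By Eq. (S3), the sum of all six amplitudes $A_{ijk}$ equals $|\epsilon\rangle_{12}\sum_{\rm cyc}u_{ij}X_k$. It is antisymmetric in slots 1 and 2, and likewise in slots 2 and 3. Three spins 1/2 have no totally antisymmetric state, so

$$
\sum_{\rm cyc}u_{ij}X_k=0 .\tag{S5}
$$

Hence $(X_i-X_j)/u_{ij}$ is the same vector for all pairs.

Now apply $\langle\epsilon|_{12}$ to $A_{kij}+A_{kji}=u_{ij}X'_k\otimes|\epsilon\rangle_{23}$. Using $\langle\epsilon|_{12}(X'\otimes|\epsilon\rangle_{23})=-X'$, we get

$$
(u_{ki}+i\eta)X_j-(u_{kj}+i\eta)X_i=-u_{ij}X'_k .
$$

With Eq. (S5) this becomes $X'_k-X_k=i\eta(X_i-X_j)/u_{ij}$, which is independent of $k$. Coinciding rapidities follow by continuity.

It remains to impose periodicity. The photon-free part is periodic if

$$
A^{\sigma_1\sigma_2\dots\sigma_N}_{j_1j_2\dots j_N}=(-1)^{N-1}e^{ip_{j_1}L}A^{\sigma_2\dots\sigma_N\sigma_1}_{j_2\dots j_Nj_1}.\tag{S6}
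$$

Contracting other slots gives periodicity in all photon sectors. Equations (S2) and (S6) are Yang's spin eigenvalue problem, with inhomogeneities $u_j$ and eigenvalues $e^{ip_jL}$. Its solution [18] is Eq. (4).

## Supplementary Note 2

Here we derive Eqs. (6) and (7). With $\vartheta(u)=2\arctan(2u/\eta)$, the first of Eqs. (4) reads

$$
p_jL+\sum_\alpha\big[\vartheta(u_j-\lambda_\alpha)+s_j\pi\big]=2\pi I_j,\qquad I_j\in\mathbb Z .\tag{S7}
$$

On this branch the phase shift vanishes far below each sea. We fix the depth of the seas by requiring $2\pi v\,s_jI_j/L\ge-\Lambda$ in all states.

Let $\rho$ be the density of available rapidities, which is the same for both chiralities. Let $\rho_\pm$ be the occupied densities, and let $\varsigma$ and $\varsigma_h$ be the densities of real spin roots and of their holes. Differentiating the logarithm of Eqs. (4) gives

$$
\rho=\frac1{2\pi v}+P_{\eta/2}*\varsigma,\qquad \varsigma+\varsigma_h=P_{\eta/2}*(\rho_++\rho_-)-P_\eta*\varsigma .\tag{S8}
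$$

Integrating the second equation shows that $N_{\rm s}$ holes carry spin $N_{\rm s}/2$.

Define $R(u)=1/[2\eta\cosh(\pi u/\eta)]$ and $K=R*P_{\eta/2}$. Both are positive with integral $1/2$, and $K\simeq\eta/(4\pi u^2)$ at large $u$. Since $P_t$ has Fourier transform $e^{-t|\omega|}$, the convolution operators obey

$$
(1-K)^{-1}=1+P_\eta,\qquad(1+P_\eta)K=P_\eta,\qquad(1+P_\eta)R=P_{\eta/2}.\tag{S9}
$$

Eliminating $\varsigma$ gives

$$
\rho=\frac1{2\pi v}+K*(\rho_++\rho_-)-R*\varsigma_h .\tag{S10}
$$

Equation (S10) also holds in the presence of longer spin strings [23]. These only combine the holes into multiplets whose spin is lower by an integer.

*Excitation energies.* Take the state with $\varsigma_h=0$ in which chirality $s$ fills $-D<su<b$. Let $\chi_s$ be the indicator of $su<b$, and let $\bar u$ be the point of $[-D,D]$ closest to $u$. Add spin holes, and add particles and holes of signed density $\nu_s$. Write $\rho^{(1)}$ and $\rho_s^{(1)}$ for the resulting changes in the densities.

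The lowest $I_j$ is fixed. By Eq. (S7), the edge at $-D$ therefore moves by $-\rho(-D)^{-1}\int_{-\infty}^{-D}\rho^{(1)}$, and the other edge behaves symmetrically. For any function $\varphi$, it follows that

$$
\int\varphi\,\rho^{(1)}_s=\int\varphi(\bar u)\chi_s(u)\rho^{(1)}(u)\,du+\int\varphi\,\nu_s .\tag{S11}
$$

Define

$$
\varepsilon_s=su+w,\qquad w=\frac\delta2+K*F,\qquad F(u)=\sum_s\chi_s(u)\,\varepsilon_s(\bar u).\tag{S12}
$$

The bare energy in Eq. (3) is $\varepsilon_s-K*F$. Equations (S10) and (S11) then give the change in energy:

$$
\frac{E^{(1)}}{L}=\int F\rho^{(1)}+\sum_s\int\varepsilon_s\nu_s-\int F\,\big(\rho^{(1)}+R*\varsigma_h\big)=\sum_s\int\varepsilon_s\nu_s+\int E_{\rm s}\,\varsigma_h,\tag{S13}
$$

where $E_{\rm s}=-R*F$.

In the ground state $\varepsilon_s$ is negative exactly on the occupied set, which makes every term in the last expression nonnegative. Using $\min(0,w+u)+\min(0,w-u)=w-\max(|u|,|w|)$, this condition is

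$$
F(u)=w(\bar u)-f(u),\qquad f(u)=\max\{|\bar u|,|w(\bar u)|\}.\tag{S14}
$$

Put $m=\sup|w'|$. Then $|F'|\le\max(1+m,2m)$, and $F'$ has compact support. Equation (S12) gives $m<\tfrac12\max(1+m,2m)$, so $m<1$. Each $\varepsilon_s$ is thus monotonic, consistent with one Fermi point per chirality.

*Removal of the cutoff.* Set $d(u)=w(\bar u)-w(u)$. Equations (S9), (S12) and (S14) give

$$
w=\delta-P_\eta*(f-d),\qquad E_{\rm s}=-\frac\delta2+P_{\eta/2}*(f-d).\tag{S15}
$$

The function $d$ vanishes on $[-D,D]$. Outside this interval,

$$
|d|\le2\int_D^\infty du\int_{-D}^Ddu'\,K(u-u')=O\big(\eta\ln(D/\eta)\big).
$$

Its contribution to Eq. (S15) at fixed argument is therefore $O(\eta^2D^{-1}\ln(D/\eta))$.

Now let $D\to\infty$ at fixed $b$. The difference $f-\min(|u|,D)$ is supported in $|u|\le|b|$, and

$$
P_t*\min(|u|,D)=\frac2\pi\Big[u\arctan\frac ut+t\ln\frac{eD}{\sqrt{u^2+t^2}}\Big]+o(1).
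$$

The condition $w(b)=-b$ then implies $\delta=O(\eta\ln(D/\eta))$. Evaluating Eq. (S7) at the edge, with the tail of $K$, gives $D=\Lambda+O(\eta\ln(D/\eta))$.

Finally we insert $\delta=(2\eta/\pi)\ln(2\Lambda/\Delta_0)$ in Eq. (S15). The logarithms cancel, leaving $w=-Q_\eta f$ and $E_{\rm s}=Q_{\eta/2}f$. Together with Eq. (S14), these are Eqs. (6) and (7). We will also use the equivalent form

$$
E_{\rm s}=R*(f+Q_\eta f).\tag{S16}
$$

## Supplementary Note 3

Here we prove that Eq. (6) has a unique solution and establish Eqs. (8) and (11). Write $q_\eta=\kappa+T$, with

$$
\kappa=\frac{2\eta}\pi\ln\frac{e\Delta_0}{2\eta},\qquad T(u)=\frac2\pi\int_0^u\arctan\frac{u'}\eta\,du' .
$$

We have $0\le T\le|u|$, and $T=|u|-(2\eta/\pi)\ln(e|u|/\eta)+o(1)$ at large $|u|$. For $y=f-|u|$, Eq. (6) becomes

$$
y=\big(|\kappa+T+P_\eta*y|-|u|\big)_+ ,\tag{S17}
$$

where $x_+=\max(x,0)$.

*Uniqueness.* Every bounded solution has compact support, because $T-|u|\to-\infty$. On functions supported in $[-U,U]$, the right side is a contraction in the supremum norm, with constant $(2/\pi)\arctan(U/\eta)<1$. Two solutions therefore coincide.

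*A comparison function.* Let

$$
f_0(u)=\int_{-\Delta_0}^{\Delta_0}\frac{|u-c|\,dc}{\pi\sqrt{\Delta_0^2-c^2}} .
$$

It equals $|u|$ for $|u|\ge\Delta_0$. For $|u|<\Delta_0$ it equals $\frac2\pi[\sqrt{\Delta_0^2-u^2}+u\arcsin(u/\Delta_0)]$, the leading term of Eq. (10).

The operator $Q_t$ preserves order and maps $|u-c|$ to $q_t(u-c)$. Moreover $\partial_tq_t=\frac2\pi\ln(\Delta_0/2|u+it|)$. Averaging over $c$ gives

$$
\partial_tQ_tf_0(u)=-\gamma(u+it),\qquad\gamma(z)=\frac2\pi\,{\rm Re}\,{\rm arccosh}\frac z{\Delta_0}.\tag{S18}
$$

Since $\gamma>0$ off the segment $[-\Delta_0,\Delta_0]$, we have $Q_tf_0<f_0$ for $t>0$.

*Existence.* For $\kappa\ge0$, the map in Eq. (S17) preserves the set $0\le y\le f_0-|u|$, because there $0\le Q_\eta f\le Q_\eta f_0<f_0$. For $\kappa<0$ it preserves the set $0\le y\le(|\kappa|-|u|)_+$, because there $-|\kappa|\le Q_\eta f\le|u|$. In both cases iteration from $y=0$ converges geometrically.

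Since $(Q_tf)'=P_t*f'$, the iteration preserves evenness and the bound $|f'|\le1$. For $\kappa\ge0$ it also preserves convexity. The bounds on $y$ show that $Q_\eta f(0)$, and hence $b$, has the sign of $\kappa$. For $\kappa=0$ the solution is $y=0$, which gives Eq. (11).

*Lower bound.* By Eq. (6), the function $f+Q_\eta f$ is nonnegative, and it is not identically zero. It is also even and nondecreasing in $|u|$. For $\kappa\ge0$ this follows from convexity. For $\kappa<0$ the function equals $(|u|-w)_+$, with $|w'|<1$.

The kernel $R$ is positive, even and decreasing in $|u|$. Equation (S16) thus shows that $E_{\rm s}$ is positive and smallest at $\lambda=0$.

*Upper bound.* For $\kappa\ge0$ we have $M\le Q_{\eta/2}f_0(0)<f_0(0)=2\Delta_0/\pi$.

For $\kappa<0$ put $B=-b$, so that $w(B)=B$. The bound $|w'|<1$ gives

$$
y\le2(B-|u|)_+=|u-B|+|u+B|-2|u| .
$$

It follows that

$$
B=|\kappa|-T(B)-(P_\eta*y)(B)\ge|\kappa|-T(2B)+T(B)\ge|\kappa|-B,
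$$

so $B\ge|\kappa|/2$. In Eq. (S16) we now use $f+Q_\eta f\le2(|u|-B)_+$ and $R\le e^{-\pi|u|/\eta}/\eta$. This yields

$$
M\le\frac{4\eta}{\pi^2}e^{-\pi B/\eta}\le\frac e\pi\cdot\frac{2\Delta_0}\pi<\frac{2\Delta_0}\pi .
$$

## Supplementary Note 4

Here we derive Eqs. (9) and (10). Set $\Delta_0=1$ and let $\eta\to0$. By Note 3, $f$ is convex with $\int f''=2$, and $0<b\le1$. The difference $h=f_0-f$ is nonnegative and vanishes for $|u|\ge1$. Define

$$
\bar f=\frac1\eta\int_0^\eta Q_tf\,dt,\qquad\mu=\frac{f-Q_\eta f}{\eta}.
$$

The function $\mu$ vanishes on $[-b,b]$ and increases with $|u|$ outside it.

Since $\partial_t^2Q_tf=-P_t*f''$, the remainder formula for the trapezoidal rule gives

$$
\bar f=f-\frac\eta2\mu+\tau,\qquad\tau=\int_0^\eta\frac{t(\eta-t)}{2\eta}\,P_t*f''\,dt .\tag{S19}
$$

Here $0\le\tau\le\eta/2\pi$ and $\int\tau\,du=\eta^2/6$. The midpoint rule has the smaller weight $\min(t,\eta-t)^2/2\eta$, so

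$$
0\le E_{\rm s}-\bar f\le\tau .\tag{S20}
$$

Consider $\eta^{-1}\int_0^\eta Q_{t+t'}f\,dt'-Q_tf_0$. It is harmonic in the half-plane $t>0$ and grows at most logarithmically. At $t=0$ it equals $\bar f-f_0$, and for $|u|<1$ its $t$-derivative is $-\mu$. The solution of this mixed boundary problem is, for $|u|<1$,

$$
\bar f(u)-f_0(u)=\int_{|c|>1}\Omega(u,c)\Big[\tau(c)-\frac\eta2\mu(c)\Big]dc+\int_{|c|<1}\mathcal G(u,c)\,\mu(c)\,dc .\tag{S21}
$$

The kernels are the Poisson kernel and Green function of $(-\partial_u^2)^{1/2}$ on an interval [26]. They satisfy $\int\Omega\,dc=1$, $\mathcal G\ge0$, and

$$
\Omega(u,c)=\frac1{\pi|u-c|}\sqrt{\frac{1-u^2}{c^2-1}},\qquad\mathcal G(0,c)=\frac1\pi\,{\rm arccosh}\frac1{|c|}.
$$

For $|c|>1$, Eq. (S18) gives $\eta\mu(c)=\int_0^\eta\gamma(c+it)\,dt+(P_\eta*h)(c)$. Hence, uniformly in $|c|>1$,

$$
\mu(c)=\gamma(c)+O(\sqrt\eta)+\frac{(P_\eta*h)(c)}\eta,\qquad
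0\le(P_\eta*h)(c)\le\|h\|_\infty\min\Big\{\frac12,\frac{\eta}{\pi(|c|-1)}\Big\}.\tag{S22}
$$

*A uniform bound.* Equation (S19) gives $h\le f_0-\bar f+\eta/2\pi$. We drop the positive terms in Eq. (S21) and use Eq. (S22). The integral $\int\Omega\gamma\,dc$ is bounded uniformly in $u$, so

$$
\|h\|_\infty\le O(\eta)+\tfrac14\|h\|_\infty .
$$

Thus $\|h\|_\infty=O(\eta)$. Since $E_{\rm s}=Q_{\eta/2}f_0-P_{\eta/2}*h$, this proves Eq. (10).

*The first correction.* We evaluate Eqs. (S20) and (S21) at $u=0$. There are four contributions.

1. By Eq. (S22), with $c=\cosh\phi$,
$$
\int\Omega(0,c)\mu(c)\,dc=\frac4{\pi^2}\int_0^\infty\frac{\phi\,d\phi}{\cosh\phi}+O(\sqrt\eta)=\frac{8G}{\pi^2}+O(\sqrt\eta).
$$

2. Split $\int\Omega\tau\,dc$ at $|c|=1+\eta$. Use the supremum of $\tau$ in the near part and its integral in the far part. Both parts are $O(\eta^{3/2})$.

3. The quantity $h(b)=f_0(b)-b$ is at least a constant times $(1-b)^{3/2}$, so $1-b=O(\eta^{2/3})$. On $b<|c|<1$, monotonicity and Eq. (S22) give $\mu\le\mu(1+\eta^{2/3})=O(\eta^{1/3})$. Also $\int_b^1\mathcal G(0,c)\,dc=O((1-b)^{3/2})=O(\eta)$. Hence $\int\mathcal G\mu\,dc=O(\eta^{4/3})$.

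4. Convexity and $\|h\|_\infty=O(\eta)$ give $f'(\sqrt\eta)\le[f(2\sqrt\eta)-f(\sqrt\eta)]/\sqrt\eta=O(\sqrt\eta)$. The weight of $f''$ in $|u|\le\sqrt\eta$ is therefore $O(\sqrt\eta)$. The kernel defining $\tau$ is $O(\min\{\eta,\eta^3/u^2\})$, so $\tau(0)=O(\eta^{3/2})$.

Together these give $M=2/\pi-4G\eta/\pi^2+O(\eta^{4/3})$, which is Eq. (9).

## Supplementary Note 5

Here we derive Eq. (12). Set $\eta=1$ and let $\Delta_0\to0$, so that $B=-b\ge|\kappa|/2\to\infty$. The function $F=w-f$ vanishes on $[-B,B]$. For $x>0$ put $Z(x)=-F'(B+x)=1-w'(B+x)$, which lies between 0 and 2. Equation (S12) gives

$$
w'(u)=-\int_0^\infty\big[K(u-B-x)-K(u+B+x)\big]Z(x)\,dx .\tag{S23}
$$

For $u>B$ the second term is $O(1/B)$. Since $\int K=1/2$, it follows that $Z=Z_\infty+O(1/B)$ uniformly, where

$$
Z_\infty(x)=1+\int_0^\infty K(x-x')Z_\infty(x')\,dx'.
$$

Let $W(x)=\int_0^\infty K(x+x')Z_\infty(x')\,dx'$, and denote Laplace transforms by a tilde. On the imaginary $k$ axis, the Wiener-Hopf equation for $Z_\infty$ reads

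$$
\frac{\tilde Z_\infty(k)}{\Phi(k)\Phi(-k)}=\frac1k-\tilde W(-k),\qquad
\Phi(k)=\frac{\sqrt{2\pi}\,(k/2\pi e)^{k/2\pi}}{\Gamma(\frac12+\frac k{2\pi})} .
$$

Here $\Phi(i\omega)\Phi(-i\omega)=1+e^{-|\omega|}$. The factor $\Phi$ is analytic and nonzero for ${\rm Re}\,k>0$, with $\Phi(0)=\sqrt2$ and $\Phi(\infty)=1$. The bounded solution is

$$
\tilde Z_\infty(k)=\frac{\sqrt2\,\Phi(k)}k,\qquad\tilde W(k)=\frac1k\Big[\frac{\sqrt2}{\Phi(k)}-1\Big].\tag{S24}
$$

For $u>B$ we have $R(u)=e^{-\pi u}[1+O(e^{-2\pi B})]$. Integrating $M=-\int RF$ by parts and using $\Phi(\pi)=\sqrt{\pi/e}$ gives

$$
M=\frac2\pi e^{-\pi B}\tilde Z_\infty(\pi)\,[1+O(1/B)]=\frac2{\pi^2}\sqrt{\frac{2\pi}e}\;e^{-\pi B}\,[1+O(1/B)].\tag{S25}
$$

To relate $B$ to $\Delta_0$, we compute $w(0)$ in two ways.

*From the Fermi point.* Since $Z_\infty\to2$, the tail of $K$ gives $xW(x)\to1/2\pi$. At small $k$, Eq. (S24) gives $2\pi\tilde W(k)=-\ln(2k/\pi e)-\gamma_{\rm E}+o(1)$, where $\gamma_{\rm E}$ is Euler's constant. These two facts imply

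$$
\int_0^XW(x)\,dx=\frac1{2\pi}\ln\frac{\pi eX}2+o(1).
$$

For $0<u<B$, Eq. (S23) gives

$$
w'(u)=-W(B-u)+W(B+u)+O\Big(\frac1{B(1+B-u)}\Big).
$$

Integrating from $w(B)=B$, we find

$$
w(0)=B+\frac1{2\pi}\ln\frac{\pi eB}4+o(1).\tag{S26}
$$

*From the integral equation.* We have $w(0)=-\kappa-(P_1*y)(0)$, with $y=(B-|u|)+(w-B)$ on $[-B,B]$ and $y=0$ elsewhere. The first part of $y$ contributes $T(B)$ to the convolution. The second contributes $w(0)-B+o(1)$, because $w'=O(1/B)$ for $|u|<B/2$ and $w-B=O(\ln B)$ on the whole interval. Thus

$$
2w(0)=-\kappa+B-T(B)+o(1)=\frac2\pi\ln\frac{2B}{\Delta_0}+o(1).\tag{S27}
$$

Equations (S26) and (S27) give $e^{-\pi B}=\frac14\Delta_0\sqrt{\pi e/B}\,[1+o(1)]$. Equation (S25) then becomes $M=\Delta_0/(\pi\sqrt{2B})\,[1+o(1)]$. Since $\pi B/\ln(1/\Delta_0)\to1$, this is Eq. (12).

## Supplementary Note 6

Here we derive Eqs. (13)–(15). Let $\chi$ equal ${\rm sgn}\,b$ for $|u|<|b|$ and zero elsewhere. In the ground state with $D\to\infty$, we have $\rho_++\rho_-=(1+\chi)\rho$. Equations (S8)–(S10) then give

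$$
\pi v\rho=1+P_\eta*(\chi\,\pi v\rho),\qquad \pi v\varsigma=\tfrac12+P_{\eta/2}*(\chi\,\pi v\rho).\tag{S28}
$$

Hence $\pi v\rho=\xi$ and $\pi v\varsigma=\mathcal N$.

*Momentum.* Summing the logarithms of Eqs. (4) expresses the total momentum as $2\pi/L$ times the sum of all quantum numbers, up to a term fixed by conserved particle numbers. A spin hole at $\lambda$ contributes $-2\pi\int_0^\lambda\varsigma$. This is Eq. (14).

*Photon number.* The photon number operator is $\partial\hat H/\partial\delta$. By the Hellmann-Feynman theorem, a soliton at rest changes it by $\partial M/\partial\delta$ at fixed chemical potential.

Equations (2) and (5) give $\partial_\delta q_t=-t/\eta$, and Eq. (6) gives $\partial_\delta f=-\chi\,\partial_\delta w$. Differentiating $w=-Q_\eta f$ shows that $\partial_\delta w$ solves Eq. (13). Therefore

$$
\partial_\delta M=-\tfrac12-\big[P_{\eta/2}*(\chi\xi)\big](0)=-\mathcal N(0).
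$$

*Goldstone velocity.* Define $\mathcal L\varphi=\varphi-\int_{-b}^bP_\eta(u-u')\varphi(u')\,du'$. This operator is invertible by the contraction estimate of Note 3. We have $\mathcal L\xi=1$, and $w'=-P_\eta*f'$ gives

$$
\mathcal Lw'=-\int_b^\infty\big[P_\eta(u-u')-P_\eta(u+u')\big]du' .
$$

Regard $\xi$ and $w'$ as functions of $u$ and $b$. Differentiate, integrate by parts, and use that $\xi$ is even and $w'$ is odd. The result is

$$
\mathcal L(\partial_u+\partial_b)\xi=2\xi(b)P_\eta(u+b),\qquad
\mathcal L(\partial_u+\partial_b)w'=-2\big[1+w'(b)\big]P_\eta(u+b).
$$

The logarithmic derivatives of $\xi(b)$ and of $\varepsilon_+'(b)=1+w'(b)$ with respect to $b$ are therefore opposite. Both quantities equal 1 at $b=0$, so $\varepsilon_+'(b)\,\xi(b)=1$ for all $b$. It follows that

$$
v_{\rm G}=\frac{\varepsilon'_+(b)}{2\pi\rho(b)}=\frac v{2\xi(b)^2}.\tag{S29}
$$

*Coherence.* The operator $\hat a^\dagger$ adds one root of each chirality and no spin. Move both Fermi points outward by $\beta$. Repeating the calculation of Eq. (S13) with the bare energy replaced by 1 gives the dressed charge $2\xi$. The number of roots thus changes by $4L\xi(b)\rho(b)\beta$, which must equal 2.

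By Eq. (S13), the energy cost is

$$
L\,\varepsilon'_+(b)\rho(b)\beta^2=\frac{2\pi v_{\rm G}}L\,\frac1{4\xi(b)^2}.
$$

In a Luttinger liquid, a level at $2\pi v_{\rm G}x_a/L$ corresponds to a field whose correlator decays as $|x|^{-2x_a}$ [24]. Here $2x_a=1/[2\xi(b)^2]=v_{\rm G}/v$, which is Eq. (15).
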